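\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Counting solutions to polynomial-factorial equations]{Counting solutions to polynomial-factorial equations with a Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 11D79}
\keywords{polynomial-factorial equation, polynomial congruence, Vandermonde determinant}

\begin{document}

\begin{abstract}
Bui, Pratt and Zaharescu used Pad\'e approximation to show that $s\cdot n!$ is a value of a given integer polynomial of degree at least two for only $O(N^{33/34})$ integers $n\in[N,2N)$. We give a short proof of their theorem, which yields the stronger bound $O((\log N)^2)$. It uses the pigeonhole principle and compares the size of one Vandermonde determinant with the size of one of its divisors.
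\end{abstract}

\maketitle

\section{Introduction}

The number $n!+1$ is a square when $n$ is $4$, $5$ or $7$. The question of whether this ever happens again goes back to Brocard \cite{Bro1876} and Ramanujan \cite{Ram1913}. It is the best known case of the equation
\begin{align}\label{eq:main}
s\cdot n! = P(x),
\end{align}
in which a nonzero integer $s$ and a polynomial $P\in\mathbb{Z}[x]$ of degree at least two are given. Overholt \cite{Ove1993} deduced from a weak form of the ABC conjecture that Brocard's equation has finitely many solutions, and Luca \cite{Luc2002} deduced from the full conjecture that the same holds for $n!=P(x)$. Berend and Harmse \cite{BH2006} proved finiteness unconditionally for several classes of polynomials.

For arbitrary $P$, Berend and Osgood \cite{BO1992} proved that the integers $n$ for which $n!=P(x)$ is soluble have density zero. Bui, Pratt and Zaharescu \cite[Theorem 1.1]{BPZ2023} then showed that \eqref{eq:main} is soluble for only $O_{P,s}(N^{33/34})$ integers $n\in[N,2N)$. Both papers turn nearby solutions into very good simultaneous rational approximations to values of algebraic functions. To control these approximations, \cite{BPZ2023} constructs Pad\'e polynomials by Siegel's lemma, derives two further families from them with differential operators, and proves independence and height estimates for these families.

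Much deeper methods have recently been brought to the problem. Tariolle \cite{Tar2026} gives a machine-checked solution of Brocard's problem, based on a spectral height inequality of OpenAI, and reports an independent solution by Berish. He also cites a formalized proof of an effective ABC inequality \cite{Ope2026}, which we have not examined. Together with Luca's theorem, ABC gives finiteness, and this is stronger than any counting bound. Our purpose is to show that the counting theorem needs neither these results nor Diophantine approximation.

\begin{theorem}[Logarithmic bound for the number of solutions]\label{thm:main}
For each $P\in\mathbb{Z}[x]$ of degree $r\geq 2$ and each nonzero integer $s$ there is a constant $C=C(P,s)$ such that
\begin{align*}
\#\{N\leq n<2N : s\cdot n!\in P(\mathbb{Z})\}\leq C(\log 2N)^2
\end{align*}
for every integer $N\geq 1$.
\end{theorem}

Since $(\log 2N)^2\ll N^{33/34}$, this contains \cite[Theorem 1.1]{BPZ2023} in full.

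\begin{remark}
Summing over dyadic intervals shows that \eqref{eq:main} is soluble for $O_{P,s}((\log 2N)^3)$ positive integers $n\leq N$.
\end{remark}

The idea is easiest to see for $n!=x^2-1$, and we describe it informally in that case. Take $k$ solutions $(n_i,x_i)$ with $n_i\in[M,M+h]\subset[N,2N)$, and let $G$ be the geometric mean of the differences $|x_i-x_j|$. The sizes of the $x_i$ give $G^2\ll M!\,(2N)^h$. On the other hand, every $x_i$ is congruent to $\pm1$ modulo each odd prime power dividing $M!$. Each such prime power therefore divides nearly half of the differences, or more, and this leads to $G^2\geq (M!)^{1-O(1/k)}$. The two bounds are compatible, but only just.

Now suppose that we had first discarded at most half of the solutions, so that those remaining all have the same sign modulo the power $3^w$ exactly dividing $M!$. Then $3^w$ divides \emph{all} the differences, and the lower bound for $G^2$ gains a factor $3^w$. This factor is exponentially large in $N$. The bounds now conflict when $h$ is a small multiple of $N/\log N$ and $k$ is a large multiple of $\log N$. Thus $[N,2N)$ is covered by $O(\log N)$ intervals, each containing $O(\log N)$ solutions.

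The tools are well known. Comparing a product of differences with its divisors is the principle of Gallagher's larger sieve \cite{Gal1971}. Lemma \ref{lem:vandermonde} below is the determinant argument by which Konyagin and Steger \cite{KS1994} counted small roots of polynomial congruences (see also \cite{Let2018}), and theirs is the earlier work closest to ours in method. The same auxiliary polynomials appear in Coppersmith's algorithm \cite{Cop1997}. Passing to one residue class to make a determinant more divisible is familiar from Heath-Brown's $p$-adic determinant method \cite{HB2002}. What we add is the observation that \eqref{eq:main} lies just beyond the range of the Konyagin--Steger argument, and that the power of a single fixed prime in $n!$ makes up the difference. We have not seen this in the literature.

After fixing notation in Section \ref{sec:notation}, we pass in Section \ref{sec:reduction} to monic polynomials with at least two distinct roots. Section \ref{sec:lemmas} contains two lemmas on congruences, and Section \ref{sec:proof} combines them to finish the proof. Section \ref{sec:extensions} comments on the scope of the method.

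\section{Notation}\label{sec:notation}

Constants implied by $\ll$, $\gg$ and $O(\cdot)$ in the proofs depend only on $P$ and $s$, and so does the meaning of ``$N$ is large.'' We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$. A \emph{solution} is a positive integer $n$ with $s\cdot n!\in P(\mathbb{Z})$.

\section{Reduction to Proposition \ref{prop:monic}}\label{sec:reduction}

Theorem \ref{thm:main} follows quickly from a special case.

\begin{proposition}[Monic polynomials with two distinct roots]\label{prop:monic}
Suppose that $P\in\mathbb{Z}[x]$ is monic of degree $r$ and has at least two distinct complex roots, and that $s$ is a nonzero integer. If $N$ is large, then $[N,2N)$ contains $O((\log N)^2)$ solutions.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:monic}]
There are at most $N$ solutions in $[N,2N)$, so by enlarging $C$ we may take $N$ large. If $a$ is the leading coefficient of $P$, then $Q(y)=a^{r-1}P(y/a)$ is monic with integer coefficients, and \eqref{eq:main} implies $a^{r-1}s\cdot n!=Q(ax)$. We may therefore take $P$ monic.

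Proposition \ref{prop:monic} now applies unless $P(x)=(x-b)^r$. In that case $b\in\mathbb{Z}$, since $rb$ and $b^r$ are integers. If $n>2|s|$, Bertrand's postulate gives a prime in $(n/2,n]$, and this prime divides $s\cdot n!$ exactly once. Hence $s\cdot n!$ is not an $r$th power, and $n$ is not a solution.
\end{proof}

\section{Polynomial congruences, and the Vandermonde determinant}\label{sec:lemmas}

In this section $P$ is as in Proposition \ref{prop:monic}. The first lemma holds for any modulus $u$. It says that differences between roots of $P$ modulo $u$ carry, on average, a factor of nearly $u^{1/r}$.

\begin{lemma}[A divisor of the Vandermonde determinant]\label{lem:vandermonde}
Let $u$ and $m$ be positive integers, and put $k=rm$. If $x_1,\ldots,x_k$ are integers with $u\mid P(x_i)$ for every $i$, then $u^{k(m-1)/2}$ divides $\prod_{i<j}(x_j-x_i)$.
\end{lemma}

\begin{proof}
The argument goes back to \cite{KS1994}. For $0\leq a<r$ and $0\leq b<m$ put
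\begin{align*}
f_{a+rb}(x)=x^aP(x)^b.
\end{align*}
Each $f_d$, $0\leq d<k$, is monic of degree $d$, so column operations give
\begin{align*}
\det\big(f_d(x_i)\big)_{i,d}=\det\big(x_i^d\big)_{i,d}=\prod_{i<j}(x_j-x_i).
\end{align*}
In the first matrix, column $a+rb$ is divisible by $u^b$. These exponents $b$ add up to $rm(m-1)/2=k(m-1)/2$.
\end{proof}

For powers of a suitable prime, the exponent $1/r$ can be raised to $1/(r-1)$ at the cost of sorting the roots into $r$ classes.

\begin{lemma}[Roots modulo a prime power]\label{lem:classes}
For all but finitely many primes $p$, the following holds for every integer $w\geq 0$. The integers $x$ with $p^w\mid P(x)$ lie in at most $r$ residue classes modulo $p^{\lceil w/(r-1)\rceil}$.
\end{lemma}

\begin{proof}
Write $P(x)=(x-\alpha_1)\cdots(x-\alpha_r)$ with $\alpha_1\neq\alpha_2$, and let $v$ be an extension of $v_p$ to $\mathbb{Q}(\alpha_1,\ldots,\alpha_r)$. Only finitely many prime ideals divide $\alpha_1-\alpha_2$, so after excluding finitely many $p$ we have $v(\alpha_1-\alpha_2)=0$.

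If $p^w\mid P(x)$, then $\sum_{i=1}^r v(x-\alpha_i)\geq w$. The first two terms cannot both be positive, because $v(\alpha_1-\alpha_2)=0$. So some $r-1$ of the terms have sum at least $w$, and $v(x-\alpha_i)\geq w/(r-1)$ for some $i$. Two integers $x,y$ which satisfy this inequality with the same $i$ have $v_p(x-y)\geq w/(r-1)$, and are therefore congruent modulo $p^{\lceil w/(r-1)\rceil}$.
\end{proof}

\section{Proof of Proposition \ref{prop:monic}}\label{sec:proof}

Fix a prime $p$, depending only on $P$, for which Lemma \ref{lem:classes} holds. Let $R$ be the number of solutions in $[N,2N)$. We may suppose that $R\geq r^2$, and define positive integers $m$ and $k$ by
\begin{align*}
r^2m^2\leq R<r^2(m+1)^2,\qquad k=rm.
\end{align*}
It suffices to show that $m\ll\log N$.

Cut $[N,2N)$ into $m$ intervals of length $N/m$. One of them contains at least $r^2m=rk$ solutions. Let $M$ be the least solution in that interval, and write
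\begin{align*}
M!=p^wu\quad\text{with } p\nmid u,\qquad t=\lceil w/(r-1)\rceil.
\end{align*}
For each solution $n$ in the interval choose an integer $x$ with $P(x)=s\cdot n!$. These integers are distinct, since the values $s\cdot n!$ are distinct. As $n!/M!$ is a product of at most $N/m$ positive integers less than $2N$, they satisfy
\begin{align}\label{eq:two facts}
M!\mid P(x),\qquad 0<|P(x)|\leq |s|\,M!\,(2N)^{N/m}.
\end{align}
By Lemma \ref{lem:classes}, some $k$ of them, say $x_1,\ldots,x_k$, are congruent to one another modulo $p^t$. Put
\begin{align*}
V=\prod_{i<j}|x_j-x_i|,\qquad G=V^{2/(k(k-1))}.
\end{align*}
Thus $V$ is a positive integer, and $G$ is the geometric mean of its factors $|x_j-x_i|$.

We have $|x|^r\ll|P(x)|$ for all integers $x$ with $P(x)\neq0$. By \eqref{eq:two facts}, it follows that
\begin{align}\label{eq:upper}
G^r\leq 2^r\max_i|x_i|^r\ll M!\,(2N)^{N/m}.
\end{align}

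In the other direction, $V$ is divisible by $p^{tk(k-1)/2}$ by the choice of the $x_i$, and by $u^{k(m-1)/2}$ by Lemma \ref{lem:vandermonde}. These divisors are coprime, so $V$ is at least their product, and
\begin{align*}
G\geq p^t\,u^{(m-1)/(k-1)}\geq p^{w/(r-1)}\,u^{(m-1)/(rm)}.
\end{align*}
We raise this to the $r$th power. Since $p^wu=M!$ and $u\leq M!\leq(2N)^{2N}$, we obtain
\begin{align}\label{eq:lower}
G^r\geq M!\,p^{w/(r-1)}\,u^{-1/m}\geq M!\,p^{w/(r-1)}\,(2N)^{-2N/m}.
\end{align}

When we compare \eqref{eq:upper} with \eqref{eq:lower} the factor $M!$ cancels, leaving
\begin{align*}
p^{w/(r-1)}\ll(2N)^{3N/m}.
\end{align*}
Finally $w=v_p(M!)\geq\lfloor N/p\rfloor$. Taking logarithms and dividing by $N$ gives
\begin{align}\label{eq:final}
\frac{\log p}{p(r-1)}\leq\frac{3\log 2N}{m}+O\Big(\frac1N\Big).
\end{align}
The left side is a positive constant, so $m\ll\log N$ for large $N$. This proves Proposition \ref{prop:monic}, and with it Theorem \ref{thm:main}. \qed

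\section{Possible extensions and limitations}\label{sec:extensions}

We end with three comments, each related to a question in \cite[Section 8]{BPZ2023}.

\begin{enumerate}
\item Section \ref{sec:proof} uses little about the factorial. It applies equally to a sequence of positive integers $H_n$ whose ratios $H_n/H_{n-1}$ are integers between $2$ and $n^{O(1)}$, provided that $v_p(H_n)\gg n$ for large $n$ at one prime $p$ allowed by Lemma \ref{lem:classes}. The constants then depend on the sequence as well. An example is $H_n=1\cdot3\cdots(2n-1)$. The argument does not apply to $\operatorname{lcm}(1,\ldots,n)$ or to the product of the first $n$ primes, where no prime occurs to a high enough power.

\item By \eqref{eq:final}, the implied constant in Proposition \ref{prop:monic} may be taken to depend only on $r$ and $p$, once $N$ is large in terms of $P$ and $s$. This does not give a bound depending on the degree alone, since the least admissible $p$ can be arbitrarily large.

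\item Our proof relies on the exact divisibility in \eqref{eq:two facts} for one fixed polynomial. It does not recover the extension to $n!=x^r+O(x^{r-1-\delta})$ that Bui, Pratt and Zaharescu sketch for their method.
\end{enumerate}

\begin{thebibliography}{BPZ23}

\bibitem[BH06]{BH2006}
D. Berend and J. E. Harmse, \emph{On polynomial-factorial Diophantine equations}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1741--1779.

\bibitem[BO92]{BO1992}
D. Berend and C. F. Osgood, \emph{On the equation $P(x)=n!$ and a question of Erd\H{o}s}, J. Number Theory \textbf{42} (1992), 189--193.

\bibitem[Bro76]{Bro1876}
H. Brocard, \emph{Question 166}, Nouv. Corresp. Math. \textbf{2} (1876), 287.

\bibitem[BPZ23]{BPZ2023}
H. M. Bui, K. Pratt and A. Zaharescu, \emph{Power savings for counting solutions to polynomial-factorial equations}, Adv. Math. \textbf{422} (2023), 109021; arXiv:2204.08423.

\bibitem[Cop97]{Cop1997}
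D. Coppersmith, \emph{Small solutions to polynomial equations, and low exponent RSA vulnerabilities}, J. Cryptology \textbf{10} (1997), 233--260.

\bibitem[Gal71]{Gal1971}
P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem[HB02]{HB2002}
D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem[KS94]{KS1994}
S. V. Konyagin and T. Steger, \emph{On polynomial congruences}, Math. Notes \textbf{55} (1994), 596--600.

\bibitem[Let18]{Let2018}
P. Letendre, \emph{The larger sieve and polynomial congruences}, arXiv:1810.11436 (2018).

\bibitem[Luc02]{Luc2002}
F. Luca, \emph{The Diophantine equation $P(x)=n!$ and a result of M. Overholt}, Glas. Mat. Ser. III \textbf{37(57)} (2002), 269--273.

\bibitem[Ope26]{Ope2026}
OpenAI, \emph{Effective $abc$ and exceptional hypersurfaces for higher sums}, Lean source, \texttt{github.com/openai/math} (2026), as cited in \cite{Tar2026}.

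\bibitem[Ove93]{Ove1993}
M. Overholt, \emph{The Diophantine equation $n!+1=m^2$}, Bull. London Math. Soc. \textbf{25} (1993), 104.

\bibitem[Ram13]{Ram1913}
S. Ramanujan, \emph{Question 469}, J. Indian Math. Soc. \textbf{5} (1913), 59.

\bibitem[Tar26]{Tar2026}
F. Tariolle, \emph{A Lean proof of the Brocard--Ramanujan conjecture}, arXiv:2612.26449 (2026).

\end{thebibliography}

\end{document}
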